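\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\d{\textup{d}}
\def\Rp{\mathfrak{R}_+}
\def\cS{\mathcal{S}}

\title{\bf A Short Proof of the Dimension-Free Square Function Estimates for Dunkl Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Zhao obtained dimension-free $L^p$ bounds for the square function built from the Dunkl heat flow and its carr\'e du champ: for every reflection group when $p\in(1,2]$, and for the group $\mathbb{Z}_2^d$ when $p\in[2,\infty)$. We give a short proof of their theorem. For $p\in(1,2]$, the difference part of the operator is handled by the mean value theorem and a reflected maximal function. For $p\in[2,\infty)$, the curvature inequality is read off from two commutators, and a telescoping sum takes the place of stochastic calculus. This gives the explicit constant $\sqrt{p/2}$.
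\end{abstract}

\section{Introduction and main result}

We begin with the notation and the standard facts of Dunkl theory that we use; see \cite{Dunkl,Rosler} for background. Functions are real-valued, and $\cS$ denotes the Schwartz space of $\R^d$.

Let $\mathfrak{R}\subset\R^d$ be a reduced root system with $|\alpha|^2=2$ for all roots, and let $\Rp$ be a positive subsystem. The reflections $r_\alpha x=x-\langle\alpha,x\rangle\alpha$ generate a finite group $G$. Fix a $G$-invariant function $\kappa:\mathfrak{R}\to[0,\infty)$. We write $\|\cdot\|_p$ for the $L^p$ norm with respect to the $G$-invariant measure
$$\d\mu_\kappa(x)=\prod_{\alpha\in\Rp}|\langle\alpha,x\rangle|^{2\kappa_\alpha}\,\d x.$$
The difference quotients
$$\delta_\alpha f(x)=\frac{f(x)-f(r_\alpha x)}{\langle\alpha,x\rangle}
=\int_0^1\partial_\alpha f\big(x-\tau\langle\alpha,x\rangle\alpha\big)\,\d\tau$$
are smooth whenever $f$ is. The Dunkl operators and the Dunkl Laplacian are
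$$D_j=\partial_j+\sum_{\alpha\in\Rp}\kappa_\alpha\alpha_j\delta_\alpha,\qquad \Delta_\kappa=\sum_{j=1}^dD_j^2.$$
The operators $D_1,\dots,D_d$ commute, and the carr\'e du champ of $\Delta_\kappa$ is
\begin{equation}\label{Gamma}
\Gamma(f,\varphi):=\tfrac12\big[\Delta_\kappa(f\varphi)-f\Delta_\kappa\varphi-\varphi\Delta_\kappa f\big]
=\langle\nabla f,\nabla\varphi\rangle+\sum_{\alpha\in\Rp}\kappa_\alpha\,\delta_\alpha f\,\delta_\alpha\varphi.
\end{equation}
We abbreviate $\Gamma(f,f)$ to $\Gamma(f)$. The following facts about the heat flow $H_t=e^{t\Delta_\kappa}$ are classical.

\begin{itemize}
\item[(a)] For $t>0$, $H_t$ has a smooth, strictly positive, symmetric kernel $h_t(x,y)$ with respect to $\mu_\kappa$, and $\int h_t(x,y)\,\d\mu_\kappa(y)=1$. Both $h_t(x,y)$ and $\nabla_xh_t(x,y)$ have Gaussian decay in $y$, locally uniformly in $x$. See \cite{Rosler} and \cite[Theorem 4.1]{ADH}.

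\item[(b)] The Dunkl transform is unitary on $L^2(\mu_\kappa)$ and is a homeomorphism of the complex Schwartz space. It turns $\Delta_\kappa$ and $H_t$ into multiplication by $-|\xi|^2$ and $e^{-t|\xi|^2}$; see \cite{deJeu,Rosler}. Hence $\Gamma:\cS\times\cS\to\cS$ is continuous, $t\mapsto H_tf$ is a smooth curve $[0,\infty)\to\cS$ for $f\in\cS$, and
\begin{equation}\label{diff}
\frac{\d}{\d s}H_s\varphi_s=H_s(\Delta_\kappa\varphi_s+\partial_s\varphi_s)
\end{equation}
for every smooth curve $\varphi_s$ in $\cS$. Also, $\Delta_\kappa$ is symmetric on $\cS$ and $\int\Delta_\kappa\varphi\,\d\mu_\kappa=0$, so
\begin{equation}\label{parts}
-\int\varphi\,\Delta_\kappa f\,\d\mu_\kappa=\int\Gamma(f,\varphi)\,\d\mu_\kappa,\qquad f,\varphi\in\cS.
\end{equation}

\item[(c)] By (a) and (b), $(H_t)$ is a symmetric diffusion semigroup in Stein's sense. His maximal theorem \cite[p.~73]{Stein} states that, for $1<p<\infty$, the function $f^*=\sup_{t>0}H_t|f|$ satisfies $\|f^*\|_p\le K_p\|f\|_p$, where $K_p$ depends only on $p$.
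\end{itemize}

The square function under study is
$$g_\Gamma(f)(x)=\Big(\int_0^\infty\Gamma(H_tf)(x)\,\d t\Big)^{1/2}.$$
We prove the theorem of Li and Zhao \cite[Theorem 1.3]{LZ} in the following form.

\begin{theorem}\label{main}
Let $f\in L^p(\mu_\kappa)$.
\begin{itemize}
\item[\rm(i)] If $p\in(1,2]$, then for every $G$,
$$\|g_\Gamma(f)\|_p\le\frac{K_p^{1-p/2}}{\sqrt{p(p-1)}}\,(1+|\Rp|)^{\frac1p-\frac12}\,\|f\|_p.$$
\item[\rm(ii)] If $p\in[2,\infty)$ and $G$ is abelian, in particular if $G\cong\mathbb{Z}_2^d$, then
$$\|g_\Gamma(f)\|_p\le\sqrt{p/2}\;\|f\|_p.$$
\end{itemize}
\end{theorem}

\begin{remark}\label{rem}
(1) Neither constant involves $d$ or $\kappa$. The argument of \cite{LZ} gives the exponent $1/p$ in (i), and an unspecified function of $p$ in (ii).

(2) It suffices to prove the theorem for $f\in\cS$. Indeed, let $f_n\in\cS$ tend to $f$ in $L^p(\mu_\kappa)$. By (a), $H_tf_n\to H_tf$ in $C^1_{\rm loc}$ for each $t>0$, so $\Gamma(H_tf_n)\to\Gamma(H_tf)$ pointwise. Fatou's lemma in $t$ and then in $x$ gives $\|g_\Gamma(f)\|_p\le\liminf_n\|g_\Gamma(f_n)\|_p$.
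\end{remark}

Square functions of the Dunkl Poisson flow on the line were studied in \cite{Soltani,LZL}. Dziuba\'nski and Hejna \cite{DH} bounded $g_\Gamma$ for all $G$ and all $p\in(1,\infty)$ by Calder\'on--Zygmund theory, with constants that depend on the dimension. More recently, D'Emilio and Wick \cite{DW} applied martingale methods to Dunkl Riesz transforms, and Langen and R\"osler \cite{LR} carried Stein's method over to the compact Heckman--Opdam setting. The closest work remains \cite{LZ}.

For $p\in(1,2]$, both \cite{LZ} and the present paper follow Stein's scheme \cite{Stein}, which combines the decay of $\|H_tf\|_p^p$ with the maximal theorem. In \cite{LZ}, following \cite{Dungey,LW}, one introduces a pseudo-gradient, computes it by Taylor's formula, compares it with $\Gamma$, and estimates an auxiliary square function by means of analyticity and cut-offs. We instead let the maximal function also see the reflected points $r_\alpha x$. The mean value theorem then treats the differences exactly as the chain rule treats the gradient, and those steps are not needed.

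For $p\in[2,\infty)$, we use the inequality $\Gamma_2\ge0$, which was discovered in \cite{LZ} through a full expansion of $\Gamma_2$ over pairs of roots. We derive it from $[\Delta_\kappa,D_j]=0$ and the product rule, and no sum over pairs appears. That $\Gamma_2\ge0$ leads to square function bounds is a known principle, which goes back to Meyer \cite{Meyer}; see \cite{JM,JOW} for general versions. In \cite{LZ} it is implemented with It\^o's formula for the Dunkl process, conditioning on the endpoint, and the Burkholder--Davis--Gundy inequality. We prove what is needed directly, by one summation by parts on a finite product of copies of $\R^d$. The product space is that of Rota's dilation \cite{Rota}. The summation by parts is the classical argument for the conditional square function of a martingale, for which see \cite{Garsia,Wang}.

Sections 2 and 3 prove parts (i) and (ii) of Theorem \ref{main}. Section 4 contains the proof of the curvature inequality. Throughout, $u_t=H_tf$.

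\section{The $L^p$ estimate for $p\in(1,2]$}

Let $p\in(1,2]$ and $f\in\cS\setminus\{0\}$. Define
$$M(x)=\max\Big\{f^*(x),\ \max_{\alpha\in\Rp}f^*(r_\alpha x)\Big\}.$$
Then $0<M\le\|f\|_\infty$. By (c) and the $G$-invariance of $\mu_\kappa$,
\begin{equation}\label{M}
\|M\|_p\le(1+|\Rp|)^{1/p}K_p\|f\|_p.
\end{equation}

\begin{lemma}\label{weighted}
We have $\displaystyle p(p-1)\int g_\Gamma(f)^2M^{p-2}\,\d\mu_\kappa\le\|f\|_p^p$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, put $\Phi(s)=(s^2+\varepsilon)^{p/2}-\varepsilon^{p/2}$. Then $0\le\Phi(s)\le|s|^p$ and
$$\Phi''(s)=p(s^2+\varepsilon)^{p/2-2}\big((p-1)s^2+\varepsilon\big)\ge p(p-1)(s^2+\varepsilon)^{p/2-1}.$$
The chain rule and the mean value theorem give, at a point $x$,
$$\Gamma\big(u_t,\Phi'(u_t)\big)=\Phi''(u_t)|\nabla u_t|^2+\sum_{\alpha\in\Rp}\kappa_\alpha\Phi''(\theta_\alpha)(\delta_\alpha u_t)^2,$$
where $\theta_\alpha$ lies between $u_t(x)$ and $u_t(r_\alpha x)$. Every argument of $\Phi''$ here has modulus at most $M(x)$. Since $p\le2$, it follows that
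$$\Gamma\big(u_t,\Phi'(u_t)\big)\ge p(p-1)(M^2+\varepsilon)^{p/2-1}\,\Gamma(u_t).$$
As $\Phi'$ is smooth and vanishes at $0$, we have $\Phi'(u_t)\in\cS$. So the heat equation and \eqref{parts} yield, for $T>0$,
\begin{align*}
\|f\|_p^p\ge\int\big[\Phi(f)-\Phi(u_T)\big]\,\d\mu_\kappa
&=\int_0^T\!\!\int\Gamma\big(u_t,\Phi'(u_t)\big)\,\d\mu_\kappa\,\d t\\
&\ge p(p-1)\int(M^2+\varepsilon)^{p/2-1}\int_0^T\Gamma(u_t)\,\d t\,\d\mu_\kappa.
\end{align*}
Let $T\to\infty$ and $\varepsilon\to0$, using monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
By H\"older's inequality and Lemma \ref{weighted},
$$\|g_\Gamma(f)\|_p\le\Big(\int g_\Gamma(f)^2M^{p-2}\,\d\mu_\kappa\Big)^{1/2}\|M\|_p^{1-p/2}
\le\frac{\|f\|_p^{p/2}\,\|M\|_p^{1-p/2}}{\sqrt{p(p-1)}}.$$
Now insert \eqref{M}.
\end{proof}

\section{The $L^p$ estimate for $p\in[2,\infty)$}

In this section $G$ is abelian. This assumption enters only through the next proposition, which we prove in Section 4.

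\begin{proposition}\label{curv}
For every $f\in C^\infty(\R^d)$,
$$\Gamma_2(f):=\tfrac12\Delta_\kappa\Gamma(f)-\Gamma(f,\Delta_\kappa f)\ge0.$$
\end{proposition}

Fix $f\in\cS$ and $\varepsilon>0$, and set
$$P=H_\varepsilon,\qquad w_n=(P^nf)^2\quad(n\ge0),\qquad v_n=Pw_{n-1}-w_n\quad(n\ge1).$$
These functions belong to $\cS$, and $v_n\ge0$ by Jensen's inequality. The first lemma bounds $\Gamma(u_t)$ in terms of $v_n$, by the interpolation method of Bakry and \'Emery \cite{BE}.

\begin{lemma}\label{convex}
For every $n\ge1$, we have $2\varepsilon\,\Gamma(u_{2n\varepsilon})\le P^nv_n$.
\end{lemma}

\begin{proof}
Fix $x$, let $t=2n\varepsilon$, and put $F(s)=H_s(u_{t-s}^2)(x)$ for $0\le s\le t$. Applying \eqref{diff} twice, we get
$$F'(s)=2H_s\Gamma(u_{t-s})(x),\qquad F''(s)=4H_s\Gamma_2(u_{t-s})(x)\ge0.$$
Thus $F'$ is nondecreasing, and
$$2\varepsilon\,\Gamma(u_t)(x)=\varepsilon F'(0)\le F\big((n+1)\varepsilon\big)-F(n\varepsilon)
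=P^{n+1}w_{n-1}(x)-P^nw_n(x).$$
The right side is $P^nv_n(x)$.
\end{proof}

The second lemma uses only that $P$ has a symmetric Markov kernel.

\begin{lemma}\label{sum}
For every $q\in(1,\infty)$ and $N\ge1$, we have $\big\|\sum_{n=1}^NP^nv_n\big\|_q\le q\|w_0\|_q$.
\end{lemma}

\begin{proof}
On $(\R^d)^{N+1}$, with points $(y_0,\dots,y_N)$, consider the measure
$$\d\nu=\d\mu_\kappa(y_0)\prod_{n=1}^Nh_\varepsilon(y_{n-1},y_n)\,\d\mu_\kappa(y_n).$$
By (a), each coordinate $y_n$ has distribution $\mu_\kappa$. Define
$$A_n=\sum_{k=n}^Nv_k(y_k),\qquad A_{N+1}=0,\qquad I_n=\int A_{n+1}^{q-1}\,w_n(y_n)\,\d\nu.$$
Then $A_n\in L^q(\nu)$, each $I_n$ is finite by H\"older's inequality, and $I_N=0$.

The function $A_n$ does not depend on $y_0,\dots,y_{n-1}$. Integrating out these variables in this order, and using the symmetry of $h_\varepsilon$, we find
$$I_{n-1}=\int A_n^{q-1}\,(Pw_{n-1})(y_n)\,\d\nu.$$
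Since $A_n\ge A_{n+1}\ge0$ and $w_n\ge0$, this gives
$$\int A_n^{q-1}v_n(y_n)\,\d\nu=I_{n-1}-\int A_n^{q-1}w_n(y_n)\,\d\nu\le I_{n-1}-I_n.$$
By convexity, $A_n^q-A_{n+1}^q\le qA_n^{q-1}v_n(y_n)$. Integrating and summing over $1\le n\le N$, we obtain
$$\|A_1\|_{L^q(\nu)}^q\le qI_0\le q\|A_1\|_{L^q(\nu)}^{q-1}\|w_0\|_q,$$
that is, $\|A_1\|_{L^q(\nu)}\le q\|w_0\|_q$.

Finally, $\sum_{n=1}^NP^nv_n(y_0)$ is the mean of $A_1$ under the probability measure $\prod_{n=1}^Nh_\varepsilon(y_{n-1},y_n)\,\d\mu_\kappa(y_n)$. By Jensen's inequality, its $L^q(\mu_\kappa)$ norm is at most $\|A_1\|_{L^q(\nu)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
The case $p=2$ is contained in part (i), so let $p>2$. Given $T>0$ and $N\ge1$, apply Lemmas \ref{convex} and \ref{sum} with $\varepsilon=T/(2N)$ and $q=p/2$:
$$\Big\|\frac TN\sum_{n=1}^N\Gamma(u_{nT/N})\Big\|_{p/2}\le\frac p2\|f^2\|_{p/2}=\frac p2\|f\|_p^2.$$
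As $N\to\infty$, these Riemann sums converge at every point to $\int_0^T\Gamma(u_t)\,\d t$. Fatou's lemma, followed by monotone convergence as $T\to\infty$, gives $\|g_\Gamma(f)\|_p^2\le\frac p2\|f\|_p^2$.
\end{proof}

\section{Proof of Proposition \ref{curv}}

Let $\alpha\ne\beta$ be positive roots. Since $r_\alpha$ commutes with $r_\beta$, it preserves the line $\R\beta$. As $\beta$ is not parallel to $\alpha$, this forces $\langle\alpha,\beta\rangle=0$. So we may choose orthonormal coordinates in which $\Rp\subset\{\sqrt2e_1,\dots,\sqrt2e_d\}$.

Let $\kappa_j$ be the multiplicity of $\sqrt2e_j$, with $\kappa_j=0$ if this vector is not a root. Let $r_j$ change the sign of $x_j$, and put
$$S_jf(x)=\frac{f(x)-f(r_jx)}{2x_j}.$$
Then $\Delta_\kappa$ commutes with $f\mapsto f\circ r_j$, and
\begin{equation}\label{coord}
D_j=\partial_j+2\kappa_jS_j,\qquad
\Gamma(f,\varphi)=\sum_{j=1}^d\big(\partial_jf\,\partial_j\varphi+2\kappa_j\,S_jf\,S_j\varphi\big).
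\end{equation}
By continuity, it is enough to work at points where all $x_j\ne0$. Set
$$b_j=S_j\partial_jf,\qquad c_j=\partial_jS_jf.$$
Differentiating $x_jS_jf$ gives $S_jf+x_jc_j=\frac12[\partial_jf+(\partial_jf)\circ r_j]$. On the other hand, $x_jb_j=\frac12[\partial_jf-(\partial_jf)\circ r_j]$. Adding the two identities,
\begin{equation}\label{bc}
\partial_jf-S_jf=x_j(b_j+c_j).
\end{equation}

Next we compute two commutators. The function $S_jf$ is even in $x_j$, so \eqref{coord} gives $\Gamma(x_j,S_jf)=c_j$. Moreover, $\Delta_\kappa x_j=0$, and $\Delta_\kappa$ commutes with $f\mapsto x_jS_jf=\frac12(f-f\circ r_j)$. Hence, by the definition of $\Gamma$,
$$x_jS_j\Delta_\kappa f=\Delta_\kappa(x_jS_jf)=x_j\Delta_\kappa S_jf+2c_j.$$
This is the first identity below. The second follows from it, because $\Delta_\kappa$ commutes with $D_j=\partial_j+2\kappa_jS_j$:
\begin{equation}\label{comm}
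[\Delta_\kappa,S_j]f=-\frac{2c_j}{x_j},\qquad[\Delta_\kappa,\partial_j]f=\frac{4\kappa_jc_j}{x_j}.
\end{equation}

For $Q=\partial_j$ or $Q=S_j$, the definition of $\Gamma$ also gives
$$\tfrac12\Delta_\kappa\big((Qf)^2\big)-Qf\cdot Q\Delta_\kappa f=\Gamma(Qf)+Qf\cdot[\Delta_\kappa,Q]f.$$
Summing these identities with the weights in \eqref{coord}, and using \eqref{comm} and \eqref{bc}, we get
$$\Gamma_2(f)=\sum_{j=1}^d\Big[\Gamma(\partial_jf)+2\kappa_j\Gamma(S_jf)+4\kappa_jc_j(b_j+c_j)\Big].$$
By \eqref{coord}, $\Gamma(\partial_jf)\ge2\kappa_jb_j^2$ and $\Gamma(S_jf)\ge c_j^2$. Therefore
$$\Gamma_2(f)\ge\sum_{j=1}^d2\kappa_j\big[(b_j+c_j)^2+2c_j^2\big]\ge0.$$
This proves Proposition \ref{curv}, and completes the proof of Theorem \ref{main}.\hfill$\square$

\end{document}
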